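\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\newcommand{\ini}{\trianglelefteq}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title{Whitehead groups, uniformization and least extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05; Secondary 20K20, 20K35}
\keywords{Whitehead problem, ladder system uniformization, strongly $\aleph_1$-free group, Shelah group}

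\begin{abstract}
Let $S\subseteq\omega_1$ be stationary. Po\'or and Shelah proved that all $S$-ladder systems have $\aleph_0$-uniformization if and only if all strongly $\aleph_1$-free abelian groups of size $\aleph_1$ with non-freeness invariant contained in $S$ are Whitehead, if and only if all these groups are $\aleph_1$-coseparable. We give a short, self-contained proof, in which the splitting is built by always taking a lexicographically least extension. A variant of the argument answers their question about Shelah groups.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our general reference is the monograph \cite{EM02}.

Shelah showed that under $\mathbf{MA}+\neg\mathbf{CH}$ the groups of size $\aleph_1$ now called Shelah groups, among them the strongly $\aleph_1$-free ones, are Whitehead \cite{Sh74}. He later showed that a non-free Whitehead group of size $\aleph_1$ exists exactly when some ladder system on a stationary set has $2$-uniformization \cite{Sh80}. Eklof, Mekler and Shelah \cite{EMS92} proved that if \emph{all} strongly $\aleph_1$-free groups of size $\aleph_1$ are Whitehead, then \emph{all} ladder systems have $\aleph_0$-uniformization. The converse is due to Po\'or and Shelah \cite[Theorem 1.3]{PS}, in the local form stated below as Theorem \ref{main}. It answers problem \textbf{B4} of \cite{EM02} and the strongly $\aleph_1$-free case of \textbf{B3}. They left the other case open \cite[Problem 1.5]{PS}:

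\begin{problem}
Does $\aleph_0$-uniformization of all ladder systems suffice to make every Shelah group of size $\aleph_1$ Whitehead?
\end{problem}

The aim of this paper is a short proof of their theorem. The difficulty is the following. One builds a retraction along a filtration, and to continue past $\delta\in S$ one must have met conditions placed along a ladder on $\delta$. Points of that ladder may again lie in $S$, so the conditions propagate downwards, while uniformization controls only a tail of each ladder. In \cite{PS} this is overcome by translating to ``special uniformization problems'', normalizing these in several steps, and analysing descending chains of ladder points.

We replace all of this by one remark. As the retraction grows, the set of values still available for a finite tuple can only shrink. So the lexicographically least available value stays least for as long as it stays available. Hence no promises need to be recorded, and finitely many errors on a ladder are harmless: the least value changes finitely often and then settles. Only the isomorphism type of a tuple has to be passed down the ladders.

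In \S\ref{s1} we prove Theorem \ref{main}, using a form of uniformization which is derived from the usual one in \S\ref{s2} (Theorem \ref{feedback}). In \S\ref{s3}, which is not needed for Theorem \ref{main}, we answer the Problem positively; as far as we know this is new.

Several ingredients come from earlier work. The idea of uniformizing isomorphism types of finite configurations is from \cite{PS}. So are, in essence, the sets $J_\delta(s)$ of Lemma \ref{settle} (compare their $v^\delta_n$) and the division of $\omega_1$ into $\omega$ layers in \S\ref{s2} (compare their $\bar\eta$-ranks). Minimal solutions of congruences are used to make choices cohere in \cite[Lemma 6]{EMS92}. The passage from groups back to uniformization is included for completeness. It follows \cite[Proposition 10, Theorem 13]{EMS92} and \cite[Proposition 1.7(iii)]{PS}, with a different choice of primes.

\bigskip
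\centerline{$*\qquad*\qquad*$}

\begin{notation}\ \\
1) $\Omega$ is the set of countable limit ordinals, and $S\subseteq\Omega$ is stationary. ``Almost all'' means all but finitely many, and $A\subseteq^*B$ means that $A\setminus B$ is finite.

\noindent
2) Groups are abelian, and $\Z_\omega$ is the free group of rank $\aleph_0$. A subgroup of a torsion-free group is \emph{pure} if the quotient is torsion-free.

\noindent
3) A \emph{tuple} is a finite sequence. We write $s\ini t$ if $s$ is an initial segment of $t$, and $\langle t\rangle$ for the subgroup generated by the entries of $t$. Maps act on tuples entrywise.
\end{notation}

\begin{definition}\ \\
1) $G$ is \emph{$\aleph_1$-free} if its countable subgroups are free. By Pontryagin's criterion \cite[Theorem 19.1]{Fu70}, this holds iff $G$ is torsion-free and its subgroups of finite rank are finitely generated.

\noindent
2) An $\aleph_1$-free $G$ is \emph{strongly $\aleph_1$-free} if every countable $B\le G$ lies in a countable $B'\le G$ with $G/B'$ $\aleph_1$-free. It is a \emph{Shelah group} if every countable $B\le G$ lies in a countable $B'\le G$ such that $C/B$ is free for all countable $C\le G$ with $C\cap B'=B$.

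\noindent
3) $G$ is \emph{Whitehead} if $\Ext(G,\Z)=0$, and \emph{$\aleph_1$-coseparable} if $\Ext(G,\Z_\omega)=0$.

\noindent
4) A \emph{filtration} of $G$ is a continuous, weakly increasing chain $(G_\alpha)_{\alpha<\omega_1}$ of countable pure subgroups with union $G$. We write $\Gamma(G)\subseteq S$ if $G/G_\delta$ is $\aleph_1$-free for all $\delta\notin S$ in some club. Any two filtrations agree on a club, so this does not depend on the filtration.
\end{definition}

\begin{definition}
A \emph{ladder} on $\delta\in\Omega$ is a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$. We denote its range by $L_\delta$. An \emph{$S$-ladder system} is a family $\bar\eta=(\eta_\delta)_{\delta\in S}$ of ladders. It has \emph{$\aleph_0$-uniformization} if for all colourings $c_\delta:L_\delta\to\omega$ $(\delta\in S)$ there is $c:\omega_1\to\omega$ which, for each $\delta\in S$, agrees with $c_\delta$ at almost all points of $L_\delta$.
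\end{definition}

\begin{observation}\label{obs}\ \\
{\rm 1)} In applying $\aleph_0$-uniformization, we may draw the colours at $\alpha$ from any non-empty countable set $X_\alpha$, and we may colour only some of the ladders.

\noindent
{\rm 2)} If $J_n\subseteq\delta\in\Omega$ for $n<\omega$, and each $J_n$ is finite below every $\beta<\delta$, then some ladder on $\delta$ satisfies $J_n\subseteq^*L_\delta$ for all $n$.
\end{observation}

\begin{proof}
For 1), enumerate each $X_\alpha$ and colour the other ladders arbitrarily. For 2), let $\delta_n$ increase to $\delta$ and take $L_\delta=\bigcup_n\bigl((J_n\setminus\delta_n)\cup\{\delta_n\}\bigr)$.
\end{proof}

\section{Abelian groups}\label{s1}

\begin{definition}
Consider the following statements.
\begin{itemize}
\item[$(A)_S$] All $S$-ladder systems have $\aleph_0$-uniformization.
\item[$(B)_S$] All strongly $\aleph_1$-free groups $G$ of size $\aleph_1$ with $\Gamma(G)\subseteq S$ are Whitehead.
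\item[$(C)_S$] All these groups are $\aleph_1$-coseparable.
\item[$(D)_S$] Given an $S$-ladder system $\bar\eta$, non-empty countable sets $X_\alpha$ $(\alpha<\omega_1)$ and maps $c_{\delta,n}:X_\delta\to X_{\eta_\delta(n)}$, there are $t_\alpha\in X_\alpha$ such that for each $\delta\in S$,
\[ t_{\eta_\delta(n)}=c_{\delta,n}(t_\delta)\quad\text{for almost all }n. \]
\end{itemize}
\end{definition}

\begin{theorem}[Po\'or--Shelah]\label{main}
$(A)_S\iff(B)_S\iff(C)_S$.
\end{theorem}

\begin{corollary}\label{cor}
All $\Omega$-ladder systems have $\aleph_0$-uniformization iff all strongly $\aleph_1$-free groups of size $\aleph_1$ are Whitehead.
\end{corollary}

Since $\Z$ is a direct summand of $\Z_\omega$, we have $(C)_S\Rightarrow(B)_S$. Theorem \ref{feedback} will show that $(A)_S\Rightarrow(D)_S$. We now prove $(D)_S\Rightarrow(C)_S$, and close the section with $(B)_S\Rightarrow(A)_S$.

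Fix $G$ as in $(C)_S$ and a group $H\supseteq K=\Z_\omega$ with $H/K=G$. We need a homomorphism $\rho:H\to K$ which is the identity on $K$.

\begin{claim}\label{filt}
$G$ has a filtration such that $G_0=0$ and $G/G_\alpha$ is $\aleph_1$-free for every $\alpha\notin S$.
\end{claim}

\begin{proof}
Strong $\aleph_1$-freeness gives a filtration with $G'_0=0$ and every $G/G'_{\alpha+1}$ $\aleph_1$-free. Let $C\subseteq\Omega$ be a club such that $G/G'_\delta$ is $\aleph_1$-free for $\delta\in C\setminus S$. Form $C'$ from $C\cup\{0\}$ by inserting, between any two consecutive members $\gamma<\gamma'$, an $\omega$-sequence of successor ordinals increasing to $\gamma'$. The limit points of $C'$ are exactly the members of $C$, so the chain $G_\alpha=G'_{\min(C'\setminus\alpha)}$ is continuous. It is as required, because $\min(C'\setminus\alpha)$ is $\alpha$ if $\alpha\in C\cup\{0\}$, and is a successor otherwise.
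\end{proof}

Let $H_\alpha$ be the preimage of $G_\alpha$ in $H$, so that $H_0=K$. Fix a well-ordering of $K$, and well-order each $K^n$ lexicographically. For a tuple $t$ from $H$, let
\[ P_\alpha(t)=\{x\in H: mx\in H_\alpha+\langle t\rangle\text{ for some }m>0\} \]
be the pure closure of $H_\alpha+\langle t\rangle$. Call $t$ \emph{$\alpha$-finite} if $P_\alpha(t)/H_\alpha$ is finitely generated. This quotient has finite rank, so
\begin{equation}\label{fin}
\text{if $\alpha\notin S$, then every tuple is $\alpha$-finite.}
\end{equation}
If $\rho$ is a homomorphism into $K$ defined at least on $H_\alpha$, then the set of values available for $t$ at stage $\alpha$ is
\[ V_\alpha(t)=\{\sigma(t):\sigma\in\Hom(P_\alpha(t),K),\ \sigma\rest H_\alpha=\rho\rest H_\alpha\}. \]
When it is non-empty, $v_\alpha(t)$ denotes its least element. If $\rho$ is defined on $H_\beta$, then by restriction
\begin{equation}\label{mono}
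V_\beta(t)\subseteq V_\alpha(t)\quad\text{for }\alpha\le\beta.
\end{equation}

\begin{claim}\label{init}
Let $t$ be $\alpha$-finite. Then $P_\alpha(t)=H_\alpha\oplus D$ with $D$ free of finite rank, $v_\alpha(t)$ exists, and $v_\alpha(s)\ini v_\alpha(t)$ for all $s\ini t$.
\end{claim}

\begin{proof}
For $s\ini t$ the group $P_\alpha(t)/P_\alpha(s)$ is finitely generated and torsion-free, hence free. So $P_\alpha(s)$ is a direct summand of $P_\alpha(t)$, and every homomorphism on it extends. Thus $V_\alpha(s)$ consists exactly of the initial segments, of the length of $s$, of members of $V_\alpha(t)$. The empty $s$ gives the first two assertions. The third follows because the order is lexicographic.
\end{proof}

Write $s\sim_\alpha t$ if some isomorphism $P_{\alpha+1}(s)\to P_{\alpha+1}(t)$ fixes $H_{\alpha+1}$ pointwise and takes $s$ to $t$. Write $s\preceq_\alpha t$ if $s\sim_\alpha t'$ for some $t'\ini t$.

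\begin{claim}\label{types}\ \\
{\rm 1)} If $s\sim_\alpha t$, then $V_\alpha(s)=V_\alpha(t)$, $V_{\alpha+1}(s)=V_{\alpha+1}(t)$, and $s\rest k\sim_\alpha t\rest k$ for all $k$. In particular $\preceq_\alpha$ is transitive.

\noindent
{\rm 2)} The relation $\sim_\alpha$ has countably many classes.
\end{claim}

\begin{proof}
1) The isomorphism maps $P_\beta(s\rest k)$ onto $P_\beta(t\rest k)$ for all $\beta\le\alpha+1$.

2) By \eqref{fin} and Claim \ref{init}, $P_{\alpha+1}(t)$ is isomorphic over $H_{\alpha+1}$ to some $H_{\alpha+1}\oplus\Z^m$. The class of $t$ is determined by $m$ and the image of $t$ in this countable group.
\end{proof}

The next lemma says that, to make the least value of a tuple settle below $\delta$, it suffices to protect it along one ladder. Its hypothesis on $s$ is automatic here, by \eqref{fin}.

\begin{lemma}\label{settle}
Let $\delta\in\Omega$, and let $s$ be $\alpha$-finite for unboundedly many $\alpha<\delta$. There is a set $J_\delta(s)\subseteq\delta$, finite below every $\beta<\delta$, such that for every $\rho\in\Hom(H_\delta,K)$ the following holds. If $v_{\alpha+1}(s)=v_\alpha(s)$ for almost all $\alpha\in J_\delta(s)$, then $v_\beta(s)$ is constant for all large $\beta<\delta$.
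\end{lemma}

\begin{proof}
The groups $Q_\alpha=(P_\alpha(s)+H_\delta)/H_\delta$, for $\alpha<\delta$, form a continuous increasing chain. Unboundedly many of them are finitely generated, hence all are. By the ascending chain condition,
\[ J=J_\delta(s)=\{\alpha<\delta:Q_\alpha\ne Q_{\alpha+1}\} \]
is finite below every $\beta<\delta$.

Let $\rho$ be given. All $v_\beta(s)$ with $\beta<\delta$ exist, by Claim \ref{init} and \eqref{mono}. Choose $\gamma<\delta$ above the finitely many exceptional $\alpha\in J$, and so large that the finitely generated group $\langle s\rangle\cap H_\delta$ lies in $H_\gamma$. By purity, $P_\alpha(s)\cap H_\delta=H_\alpha$ for $\gamma\le\alpha<\delta$.

Suppose that $\gamma\le\alpha\le\beta<\delta$ and $J\cap[\alpha,\beta)=\emptyset$. Then $Q_\alpha=Q_\beta$, so
\[ P_\beta(s)=P_\alpha(s)+H_\beta,\qquad P_\alpha(s)\cap H_\beta=H_\alpha. \]
Hence any homomorphism on $P_\alpha(s)$ which agrees with $\rho$ on $H_\alpha$ combines with $\rho\rest H_\beta$ to a homomorphism on $P_\beta(s)$. Thus $V_\alpha(s)=V_\beta(s)$.

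Now any interval $[\gamma,\beta)$ with $\beta<\delta$ contains only finitely many points of $J$. The least value of $s$ changes neither at these points nor between them, so $v_\beta(s)=v_\gamma(s)$.
\end{proof}

\begin{proof}[Proof of $(D)_S\Rightarrow(C)_S$]
We first choose a tuple $t_\alpha$ to be protected at each stage $\alpha$. Let $X_\alpha$ be a countable set of representatives for $\sim_\alpha$. For $t\in X_\alpha$, let $e_{\alpha,t}$ be an $\omega$-sequence which begins with $t$ and lists the countable group $P_{\alpha+1}(t)$, repetitions allowed. For $\delta\in S$, use Observation \ref{obs} to choose a ladder $\eta_\delta$ with
\[ J_\delta(e_{\delta,t}\rest k)\subseteq^*L_\delta\quad\text{for all }t\in X_\delta,\ k<\omega. \]
Let $c_{\delta,n}(t)\in X_{\eta_\delta(n)}$ be the representative of $e_{\delta,t}\rest n$. Take $t_\alpha\in X_\alpha$ from $(D)_S$, and put $e_\alpha=e_{\alpha,t_\alpha}$. For $\delta\in S$ and almost all $n$, the tuple $t_{\eta_\delta(n)}$ represents $e_\delta\rest n$. So for each $k$,
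\begin{equation}\label{pass}
e_\delta\rest k\preceq_\alpha t_\alpha\quad\text{for almost all }\alpha\in J_\delta(e_\delta\rest k).
\end{equation}

We define $\rho\rest H_\alpha$ by recursion, starting with the identity on $H_0$ and taking unions at limits, so that for every $\alpha$
\[ (*)_\alpha\qquad v_{\alpha+1}(s)=v_\alpha(s)\quad\text{whenever }s\preceq_\alpha t_\alpha. \]
This includes the existence of both sides. By Claim \ref{types} it is enough to check it for $s\ini t_\alpha$.

Suppose that $\rho\rest H_\alpha$ is defined and $(*)_\beta$ holds for all $\beta<\alpha$. If $\alpha\notin S$, let $w_k=v_\alpha(e_\alpha\rest k)$. If $\alpha\in S$, let $w_k$ be the eventual value of $v_\beta(e_\alpha\rest k)$ as $\beta$ tends to $\alpha$. It exists by \eqref{pass}, the induction hypothesis and Lemma \ref{settle}. In both cases, for each $k$ there is $\beta\le\alpha$ with $\beta\notin S$ such that
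\begin{itemize}
\item $w_j=v_\beta(e_\alpha\rest j)$ for all $j\le k$, and
\item those entries of $e_\alpha\rest k$ which lie in $H_\alpha$ lie in $H_\beta$.
\end{itemize}
(Take $\beta=\alpha$ in the first case, and a large successor $\beta<\alpha$ in the second.) By Claim \ref{init} the $w_k$ are the initial segments of a single sequence $w$. Each $w_k$ is the image of $e_\alpha\rest k$ under a homomorphism which agrees with $\rho$ on the entries lying in $H_\alpha$. Therefore $e_\alpha(i)\mapsto w(i)$ is a well-defined homomorphism $\sigma:P_{\alpha+1}(t_\alpha)\to K$ extending $\rho\rest H_\alpha$. Put $\rho\rest H_{\alpha+1}=\sigma\rest H_{\alpha+1}$.

If $s\ini t_\alpha$, then $s=e_\alpha\rest k$ for some $k$, and with $\beta$ as above
\[ v_\beta(s)=w_k=\sigma(s)\in V_{\alpha+1}(s)\subseteq V_\alpha(s)\subseteq V_\beta(s). \]
So $w_k$ is the least element of all three sets, and $(*)_\alpha$ holds. At the end of the recursion, $\rho$ is a retraction of $H$ onto $K$.
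\end{proof}

It remains to get uniformization back from $(B)_S$.

\begin{lemma}\label{cong}
Assume $(B)_S$ and let $\bar\eta$ be an $S$-ladder system. For each $\delta\in S$, let $p_{\delta,n}$ $(n<\omega)$ be distinct primes and let $a_{\delta,n}\in\Z$. Then there are $h:\omega_1\to\Z$ and $b_\delta\in\Z$ such that
\[ h(\eta_\delta(n))\equiv b_\delta+a_{\delta,n}\pmod{p_{\delta,n}}\quad\text{for all }\delta\in S,\ n<\omega. \]
\end{lemma}

\begin{proof}
Work in the $\Q$-vector space with basis $x_\alpha$ $(\alpha<\omega_1)$, $y_\delta$ $(\delta\in S)$. Let $E$ be the subgroup generated by the basis, and let $G$ be generated by $E$ and all
\[ z_{\delta,n}=(x_{\eta_\delta(n)}-y_\delta)/p_{\delta,n}. \]
Each $g\in G$ is congruent modulo $E$ to a finite sum $\sum k_{\delta,n}z_{\delta,n}$ with $0\le k_{\delta,n}<p_{\delta,n}$. Since the primes at $\delta$ are distinct, the $y_\delta$-coordinate of $g$ modulo $1$ determines all the $k_{\delta,n}$. In particular $G/E$ is the direct sum of the cyclic groups generated by the $z_{\delta,n}+E$, of orders $p_{\delta,n}$.

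Let $G_\beta$ be the kernel of the projection of $G$ to the coordinates with index $\ge\beta$. These groups form a filtration with $G_0=0$. We show that $G/G_\beta$ is $\aleph_1$-free for $\beta\notin S$. Fix a finite $u\subseteq\omega_1\setminus\beta$, and consider the $g\in G$ whose projection is supported on indices in $u$. For these, $k_{\delta,n}=0$ if $\delta\ge\beta$ and $\delta\notin u$. Suppose next that $\delta\in S\cap u$, and that $\alpha=\eta_\delta(n)$ is outside $\beta\cup u$ and lies on no other $L_{\delta'}$ with $\delta'\in S\cap u$. Then the $x_\alpha$-coordinate of $g$ is zero and is congruent to $k_{\delta,n}/p_{\delta,n}$ modulo $1$, so again $k_{\delta,n}=0$. Each $\delta\in S\cap u$ exceeds $\beta$, and distinct ladders have finite intersection. So among the pairs $(\delta,n)$ with $\delta\ge\beta$, only those in a fixed finite set can have $k_{\delta,n}\ne0$. Thus the projections of these $g$ have bounded denominators, and form a finitely generated group. Every finite rank subgroup of the projection is supported on some such $u$, so Pontryagin's criterion applies.

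Hence $G$ is strongly $\aleph_1$-free with $\Gamma(G)\subseteq S$, and $\Ext(G,\Z)=0$ by $(B)_S$. So the homomorphism $G\to\Q/\Z$ which kills $E$ and sends $z_{\delta,n}$ to $a_{\delta,n}/p_{\delta,n}+\Z$ lifts to some $\varphi:G\to\Q$. Take $h(\alpha)=\varphi(x_\alpha)$ and $b_\delta=\varphi(y_\delta)$.
\end{proof}

\begin{proof}[Proof of $(B)_S\Rightarrow(A)_S$]
Let colourings $c_\delta:L_\delta\to\omega$ be given, and fix injections $j_\alpha:\alpha\to\omega$. For $\alpha=\eta_\delta(n)$, choose an integer $d_{\delta,n}$ greater than $n$, $c_\delta(\alpha)$ and all $j_\alpha(\eta_\delta(i))$ with $i<n$. Apply Lemma \ref{cong} with $p_{\delta,n}>4d_{\delta,n}$ and $a_{\delta,n}=2d_{\delta,n}$. For $n\ge|b_\delta|$ we have $d_{\delta,n}<b_\delta+a_{\delta,n}<3d_{\delta,n}$, and so $|h(\eta_\delta(n))|>d_{\delta,n}$. Put $g=|h|+1$. After deleting finitely many points from each ladder, we may assume that whenever $\alpha=\eta_\delta(n)$,
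\[ g(\alpha)>n,\qquad g(\alpha)>c_\delta(\alpha),\qquad g(\alpha)>j_\alpha(\eta_\delta(i))\ \text{ for }i<n. \]

By recursion choose primes $q_\alpha>2g(\alpha)^2$ such that $q_\alpha>q_\beta$ for the finitely many $\beta<\alpha$ with $j_\alpha(\beta)<g(\alpha)$. They increase strictly along every ladder. Apply Lemma \ref{cong} again, with $p_{\delta,n}=q_\alpha$ and $a_{\delta,n}=(2c_\delta(\alpha)+1)g(\alpha)$ for $\alpha=\eta_\delta(n)$, to get $h'$ and $b'_\delta$. If $n\ge|b'_\delta|$, then
\[ 2c_\delta(\alpha)g(\alpha)<b'_\delta+a_{\delta,n}<2(c_\delta(\alpha)+1)g(\alpha)<q_\alpha. \]
Hence $c(\alpha)=\lfloor(h'(\alpha)\bmod q_\alpha)/(2g(\alpha))\rfloor$ uniformizes the $c_\delta$.
\end{proof}

\section{Uniformization with feedback: a combinatorial equivalence}\label{s2}

In $(D)_S$, the colouring of the ladder on $\delta$ depends on the value which the uniformizing function takes at $\delta$. The following theorem removes this circularity and completes the proof of Theorem \ref{main}.

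\begin{theorem}\label{feedback}
$(A)_S\iff(D)_S$.
\end{theorem}

\begin{proof}
$(A)_S$ is the case of $(D)_S$ in which $X_\alpha=\omega$ and the maps $c_{\delta,n}$ are constant. Conversely, assume $(A)_S$ and let $\bar\eta$, $X_\alpha$, $c_{\delta,n}$ be given. Uniformizing twice, we find $r:\omega_1\to\omega$ and then $q:\omega_1\to\omega$ such that for each $\delta\in S$ and almost all $n$,
\[ r(\eta_\delta(n))=n,\qquad q(\eta_\delta(n))=r(\delta). \]
By recursion on $j<\omega$ we define the $t_\alpha$ with $r(\alpha)=j$, and then a function $f_j\in\prod_\alpha X_\alpha$. For $r(\alpha)=j$, put $t_\alpha=f_{q(\alpha)}(\alpha)$ if $q(\alpha)<j$, and choose $t_\alpha\in X_\alpha$ arbitrarily otherwise. Then let $f_j$ uniformize the colourings $\eta_\delta(n)\mapsto c_{\delta,n}(t_\delta)$ of those ladders for which $r(\delta)=j$.

Let $\delta\in S$ and $j=r(\delta)$. For almost all $n$, the point $\alpha=\eta_\delta(n)$ satisfies $q(\alpha)=j<r(\alpha)$, and so $t_\alpha=f_j(\alpha)=c_{\delta,n}(t_\delta)$.
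\end{proof}

\section{Shelah groups}\label{s3}

\begin{theorem}\label{shelah}
The following are equivalent.
\begin{itemize}
\item[(a)] All $\Omega$-ladder systems have $\aleph_0$-uniformization.
\item[(b)] All Shelah groups of size $\aleph_1$ are Whitehead.
\item[(c)] All Shelah groups of size $\aleph_1$ are $\aleph_1$-coseparable.
\end{itemize}
\end{theorem}

Strongly $\aleph_1$-free groups are Shelah groups, so (c)$\Rightarrow$(b)$\Rightarrow$(a) by Corollary \ref{cor}. Assume (a). Let $G=H/K$ be a Shelah group of size $\aleph_1$, where $K=\Z_\omega$. Now successor stages can be obstructed too, so we shall extend the retraction through $\omega$ stages at a time.

Choose a filtration with $G_0=0$ in which $G_{\alpha+1}$ contains a group $B'$ given by the Shelah property for $B=G_\alpha$. Let $H_\alpha$ be the preimage of $G_\alpha$. Put $F=\bigoplus_{k<\omega}F_k$, where $F_k\cong\Z_\omega$. From now on, tuples and pure closures are taken in $H\oplus F$. Claims \ref{init} and \ref{types}(1) and Lemma \ref{settle} remain valid, since their proofs use only that the $H_\alpha$ form a continuous chain of pure subgroups.

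Every tuple is $0$-finite, as $G\oplus F$ is $\aleph_1$-free. In place of \eqref{fin} we have:
\begin{equation}\label{fin2}
\text{if $\delta\in\Omega$, then every tuple $s$ is $\alpha$-finite for all large $\alpha<\delta$.}
\end{equation}
Indeed, let $\alpha<\delta$ be so large that $\langle s\rangle\cap H_\delta\subseteq H_\alpha$, and put $C=P_\alpha(s)\cap H$. Then $C\cap H_{\alpha+1}=H_\alpha$, so $C/H_\alpha$ is free of finite rank. Also $P_\alpha(s)/C$ has finite rank and embeds in $F$, so it too is finitely generated.

In what follows $\delta\in\Omega\cup\{0\}$. For $\alpha=\delta+k$, let $X_\alpha$ be the countable set of all tuples from $H_{\alpha+1}\oplus F_k$. Every $(\alpha+1)$-finite tuple is $\sim_\alpha$-equivalent to a member of $X_\alpha$: identify the group $D$ of Claim \ref{init} with a direct summand of $F_k$. Fix tuples $u_{\delta+k}$ from $H_{\delta+k}$ such that every element of $H_{\delta+\omega}$ occurs in some $u_{\delta+k}$. Once tuples $t_\alpha\in X_\alpha$ are chosen, we write
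\[ s_{\delta,k}=u_\delta\cat t_\delta\cat u_{\delta+1}\cat t_{\delta+1}\cat\cdots\cat u_{\delta+k}\cat t_{\delta+k}. \]
For $\delta\in\Omega$, choose a ladder with $J_\delta(s)\subseteq^*L_\delta$ for all tuples $s$ from the countable group $H_{\delta+\omega}\oplus F$.

\begin{claim}\label{feedback2}
There are $t_\alpha\in X_\alpha$ such that for each $\delta\in\Omega$ and $k<\omega$ we have $s_{\delta,k}\preceq_\alpha t_\alpha$ for almost all $\alpha\in L_\delta$.
\end{claim}

\begin{proof}
We follow the proof of Theorem \ref{feedback}. Choose $r$ and then $q_k$ $(k<\omega)$, all from $\omega_1$ to $\omega$, such that for each $\delta\in\Omega$, each $k$ and almost all $n$,
\[ r(\eta_\delta(n))=n,\qquad q_k(\eta_\delta(n))=r_k(\delta):=\max_{i\le k}r(\delta+i). \]
At stage $j<\omega$ we define the $t_\alpha$ with $r(\alpha)=j$, and then functions $f_{j,k}\in\prod_\alpha X_\alpha$ for all $k$.

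Let $r(\alpha)=j$. The tuple $g_k(\alpha)=f_{q_k(\alpha),k}(\alpha)$ is already defined if $q_k(\alpha)<j$. Let $\ell\le j$ be largest such that $g_0(\alpha),\dots,g_\ell(\alpha)$ are already defined and $g_0(\alpha)\preceq_\alpha\dots\preceq_\alpha g_\ell(\alpha)$. Put $t_\alpha=g_\ell(\alpha)$, or let $t_\alpha$ be empty if there is no such $\ell$. Now $s_{\delta,k}$ is known whenever $r_k(\delta)=j$. By \eqref{fin2} it has a $\sim_\alpha$-equivalent in $X_\alpha$ for almost all $\alpha\in L_\delta$. By uniformization, choose $f_{j,k}$ so that for each such $\delta$ we have $f_{j,k}(\alpha)\sim_\alpha s_{\delta,k}$ for almost all $\alpha\in L_\delta$.

Given $\delta$ and $k$, almost all $\alpha\in L_\delta$ satisfy $r(\alpha)>\max(k,r_k(\delta))$ and, for all $i\le k$, both $q_i(\alpha)=r_i(\delta)$ and $g_i(\alpha)\sim_\alpha s_{\delta,i}$. For these $\alpha$ we have $\ell\ge k$, and so $s_{\delta,k}\preceq_\alpha t_\alpha$.
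\end{proof}

\begin{proof}[Proof of Theorem \ref{shelah}]
We extend the identity on $K$ to $\rho:H\to K$ satisfying every $(*)_\alpha$ of \S\ref{s1}. Suppose that $\rho\rest H_\delta$ is defined and $(*)_\alpha$ holds for $\alpha<\delta$.

If $\delta=0$, put $\beta_k=0$ for all $k$. Otherwise \eqref{fin2}, Claim \ref{feedback2} and Lemma \ref{settle} give ordinals $\beta_k$ increasing to $\delta$ such that, on the interval $\beta_k\le\beta<\delta$, the tuple $s_{\delta,k}$ is $\beta$-finite and $v_\beta(s_{\delta,k})$ is constant. Let $\sigma_k:P_{\beta_k}(s_{\delta,k})\to K$ be a homomorphism which agrees with $\rho$ on $H_{\beta_k}$ and sends $s_{\delta,k}$ to $v_{\beta_k}(s_{\delta,k})$. By Claim \ref{init}, $\sigma_{k+1}$ agrees with $\sigma_k$ on $H_{\beta_k}+\langle s_{\delta,k}\rangle$. As $K$ is torsion-free, $\sigma_{k+1}$ extends $\sigma_k$. The union $\sigma=\bigcup_k\sigma_k$ extends $\rho\rest H_\delta$. Its domain is pure and contains $H_{\delta+\omega}$ and the entries of every $t_{\delta+k}$. Put $\rho\rest H_{\delta+\omega}=\sigma\rest H_{\delta+\omega}$.

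To check $(*)_\alpha$ for $\alpha=\delta+k$, let $s\ini t_\alpha$. Since $\sigma(s)\in V_{\alpha+1}(s)\subseteq V_\alpha(s)$, it suffices to show that $\sigma(s)\le\tau(s)$ for every $\tau\in\Hom(P_\alpha(s),K)$ which agrees with $\rho$ on $H_\alpha$. Write $s_{\delta,k}=s'\cat t_\alpha$ and $F'=\bigoplus_{i<k}F_i$. Then $s'$ is a tuple from $H_\alpha\oplus F'$, while $P_\alpha(s)\subseteq H_{\alpha+1}\oplus F_k$. So the sum $P_\alpha(s)\oplus F'$ is direct and pure, and it contains $P_{\beta_k}(s'\cat s)$. Let $\theta$ be the homomorphism on this sum which equals $\tau-\sigma$ on $P_\alpha(s)$ and $0$ on $F'$. It vanishes on $H_\alpha\oplus F'$, so the restriction of $\sigma+\theta$ to $P_{\beta_k}(s'\cat s)$ shows that
\[ \sigma(s')\cat\tau(s)\in V_{\beta_k}(s'\cat s). \]
By Claim \ref{init} the least element of this set is $\sigma(s')\cat\sigma(s)$. Hence $\sigma(s)\le\tau(s)$. The recursion therefore yields a retraction of $H$ onto $K$, which proves (c).
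\end{proof}

\end{document}
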